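\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Duality in the Kinser Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
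Kinser extended Ingleton's rank inequality for representable matroids to an infinite hierarchy of inequalities. Cameron showed that the first level of this hierarchy is closed under matroid duality and that the second is not, and she left the behaviour of the remaining levels as conjectures. We prove these conjectures. If a matroid satisfies Kinser inequality $n+1$, then its dual satisfies Kinser inequality $n$. The matroids satisfying every Kinser inequality therefore form a class that is closed under duality. The shift by one cannot be avoided for any $n\geq 5$. To show this we characterize the sparse paving matroids at each level, and we construct, for each $n\geq 5$, a matroid of rank five on $2n$ elements that violates inequality $n$ while its dual satisfies it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ingleton \cite{Ing71} found an inequality on four subsets that holds in every representable matroid and fails in the V\'amos matroid, and he asked whether there are others. Kinser \cite{Kin11} answered this with one new inequality on $n$ subsets for each $n\geq 5$, and proved that each of them defines a facet of the cone generated by rank functions of subspace arrangements. Related inequalities were found at the same time by Dougherty, Freiling and Zeger \cite{DFZ09}. Kinser's inequalities have since been used to prove a non-axiomatizability result for representable matroids \cite{MNW14} and to construct excluded minors \cite{CM16}.

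Representability is preserved by duality, so any necessary condition for it can be tested both on a matroid and on its dual. This paper determines how much the second test adds in the case of Kinser's inequalities. Some natural classes containing the representable matroids or polymatroids are not closed under duality, for instance the almost entropic polymatroids \cite{Kac16} and the algebraic matroids \cite{LL26}.

All matroids are finite, and our terminology is that of \cite{Oxl11}. We write $r$ for the rank function of a matroid $M$ on a ground set $E$, and we abbreviate $X\cup Y$ to $XY$.

\begin{definition}\label{def:kinser}
Let $n\geq 4$. The \textbf{Kinser class} $\K_n$ consists of the matroids in which
\begin{multline}\label{eqn:kinser}
r(X_1X_2)+r(X_1X_3X_n)+\sum_{i=3}^n r(X_i)+\sum_{i=4}^n r(X_2X_{i-1}X_i)\\
\leq r(X_1X_3)+r(X_1X_n)+\sum_{i=3}^n r(X_2X_i)+\sum_{i=4}^n r(X_{i-1}X_i)
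\end{multline}
holds for all $X_1,\dots,X_n\subseteq E$. We put $\K_\infty:=\bigcap_{n\geq 4}\K_n$, and we write $\K_n^*$ for the class of duals of the matroids in $\K_n$.
\end{definition}

The case $n=4$ of \eqref{eqn:kinser} is Ingleton's inequality. Cameron \cite{Cam14} showed that the classes $\K_4\supsetneq\K_5\supsetneq\cdots$ are minor closed, that $\K_4=\K_4^*$, and, by a long case analysis, that $\K_5\neq\K_5^*$. In \cite[Chapter 8]{Cam14} she conjectured that none of the later classes is closed under duality, but that each dual class is contained in the previous Kinser class. We prove the second conjecture in Section \ref{sec:duality}.

\begin{theorem}\label{thm:shift}
For every $n\geq 4$ we have $\K_{n+1}^*\subseteq\K_n$.
\end{theorem}

Thus the hierarchy as a whole has a symmetry that its individual levels lack.

\begin{corollary}\label{cor:infinity}
A matroid satisfies every Kinser inequality if and only if its dual does.
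\end{corollary}

The difficulty in the first conjecture is to certify that a non-representable matroid satisfies \eqref{eqn:kinser} for every choice of subsets. In Section \ref{sec:sparse} we reduce this, for sparse paving matroids, to a condition on chains of circuit-hyperplanes. This is Theorem \ref{thm:chains}, and it extends to every $n$ the characterization of Nelson and van der Pol \cite{NvdP18} for Ingleton's inequality. We use it to show that Theorem \ref{thm:shift} is sharp.

\begin{theorem}\label{thm:sharp}
For every $n\geq 5$ there is a sparse paving matroid $M_n$ of rank $5$ on $2n$ elements such that
$$M_n\in\K_{n-1}\sm\K_n\qquad\text{and}\qquad M_n^*\in\K_n\sm\K_{n+1}.$$
In particular, for $n\geq 5$ neither of $\K_n$ and $\K_n^*$ contains the other.
\end{theorem}

The matroid used in \cite{Cam14} to separate $\K_{n-1}$ from $\K_n$ is the relaxed Kinser matroid of Mayhew, Newman and Whittle \cite{MNW14}, which has rank $n$ and $n^2-3n+4$ elements. Theorem \ref{thm:sharp} shows that the hierarchy is already strict in a single rank, and this has the following consequence.

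\begin{corollary}\label{cor:excluded}
The class $\K_\infty$ has infinitely many excluded minors of rank $5$, and infinitely many of corank $5$.
\end{corollary}

\section{Kinser Inequalities and Duality}\label{sec:duality}

This section contains the proof of Theorem \ref{thm:shift}. The set $X_2$ plays a special role in \eqref{eqn:kinser}. We first show that it may be assumed disjoint from all of the other sets, and we then dualize by taking complements of those other sets while keeping $X_2$ fixed.

\subsection{Bad Families}\label{subsec:families}

For $X,Y,Z\subseteq E$ we write
$$r(X\mid Z):=r(XZ)-r(Z),$$
$$I(X;Y\mid Z):=r(XZ)+r(YZ)-r(XYZ)-r(Z),$$
and $I(X;Y):=I(X;Y\mid\emptyset)$. By submodularity $r(X\mid Z)$ is non-increasing in $Z$, and $0\leq I(X;Y\mid Z)\leq r(X\mid Z)$. Expanding both sides gives the chain rule
$$I(XX';Y\mid Z)=I(X;Y\mid Z)+I(X';Y\mid XZ).$$
In particular $I(X;Y\mid Z)$ is non-decreasing in $X$ and in $Y$.

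\begin{definition}\label{def:family}
A \textbf{family of length} $m\geq 1$ is a tuple $F=(B,C;A_1,\dots,A_m)$ of subsets of $E$. We call $B$ its \textbf{hub}, we write $\varphi(S):=I(B;S)$, and we set
\begin{equation}\label{eqn:kappa}
\kappa_M(F):=\varphi(C)+I(A_1;A_m\mid C)+\sum_{i=1}^{m-1}\varphi(A_iA_{i+1})-\sum_{i=1}^m\varphi(A_i).
\end{equation}
The family is \textbf{bad} if $\kappa_M(F)<0$.
\end{definition}

We use the convention $A_0=A_{m+1}=C$ throughout this section. With it, \eqref{eqn:kappa} expands to
\begin{multline}\label{eqn:expanded}
\kappa_M(F)=\sum_{i=0}^m r(A_iA_{i+1})-\sum_{i=1}^m r(A_i)-r(A_1A_mC)\\
+\sum_{i=1}^m r(BA_i)-\sum_{i=1}^{m-1}r(BA_iA_{i+1})-r(BC).
\end{multline}
For $n=m+2\geq 4$ this is the right side of \eqref{eqn:kinser} minus the left side, with $X_1=C$, $X_2=B$ and $X_{i+2}=A_i$. Hence $M\in\K_n$ if and only if $M$ has no bad family of length $n-2$. The expression \eqref{eqn:kappa} is a rearrangement of the form of Kinser's inequality given in \cite[(65)]{DFZ09}.

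\begin{remark}\label{rem:basic}
Reversing the order of $A_1,\dots,A_m$ does not change $\kappa_M$. Neither does repeating some $A_i$ in two consecutive positions, nor replacing any of the sets by one of its maximal independent subsets. No family of length $1$ is bad, since
$$\varphi(A_1)\leq\varphi(A_1C)\leq\varphi(C)+r(A_1\mid C)=\varphi(C)+I(A_1;A_1\mid C).$$
\end{remark}

\begin{remark}\label{rem:minors}
For $D\subseteq E$, let $FD$ and $F\sm D$ be the families obtained by adding $D$ to, or removing $D$ from, every set of $F$. The coefficients in \eqref{eqn:expanded} sum to zero, so
$$\kappa_{M/D}(F\sm D)=\kappa_M(FD).$$
Deletion does not change ranks. A bad family in a minor of $M$ therefore gives a bad family of the same length in $M$. This is the argument used in \cite{Cam14} to show that $\K_n$ is minor closed.
\end{remark}

\subsection{Separating the Hub}\label{subsec:hub}

We say that a family is \textbf{separated} if its hub is disjoint from $C$ and from every $A_i$. The sets $C,A_1,\dots,A_m$ may still overlap each other.

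\begin{lemma}\label{lem:separate}
Let $F=(B,C;A_1,\dots,A_m)$ be a family in $M$, and let $D=B\cap(CA_1\cdots A_m)$. Then $F\sm D$ is a separated family in $M/D$, and
$$\kappa_{M/D}(F\sm D)\leq\kappa_M(F).$$
\end{lemma}

\begin{proof}
We contract the elements of $D$ one at a time. By Remark \ref{rem:minors} it is enough to prove $\kappa_M(F\{e\})\leq\kappa_M(F)$ whenever $e\in B\cap A_j$ for some $0\leq j\leq m$.

Put $h(S):=r(\{e\}\mid S)$. This function is non-negative and non-increasing, and it vanishes on the sets containing $e$. Adding $e$ does not affect the terms of \eqref{eqn:expanded} that involve $B$, so
$$\kappa_M(F)-\kappa_M(F\{e\})=h(A_1A_mC)+\sum_{i=1}^m h(A_i)-\sum_{i=0}^m h(A_iA_{i+1}).$$
If $1\leq j\leq m$, then $h(A_j)=0$ gives
$$\sum_{i=0}^m h(A_iA_{i+1})\leq\sum_{i=0}^{j-1}h(A_{i+1})+\sum_{i=j}^m h(A_i)=\sum_{i=1}^m h(A_i).$$
If $j=0$, then the terms $h(A_0A_1)$ and $h(A_mA_{m+1})$ vanish, and each remaining term $h(A_iA_{i+1})$ is at most $h(A_i)$. In both cases the difference is non-negative.
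\end{proof}

\subsection{The Dual Family}\label{subsec:dualFamily}

Let $F=(B,C;A_1,\dots,A_m)$ be a separated family and put $R:=E\sm B$. Define
$$Y_i:=R\sm(A_iA_{i+1})\quad\text{for }0\leq i\leq m,\qquad Y:=R\sm(A_1A_mC)=Y_0\cap Y_m.$$
The \textbf{dual family} of $F$ is $F^*:=(B,Y;Y_0,Y_1,\dots,Y_m)$. It has the same hub as $F$, and it has length $m+1$.

\begin{proposition}\label{prop:dualFamily}
For every separated family $F$ we have $\kappa_M(F^*)\leq\kappa_{M^*}(F)$.
\end{proposition}

\begin{proof}
Starred functions refer to $M^*$ and unstarred functions to $M$. Recall that $r^*(S)=|S|+r(E\sm S)-r(E)$. If $S\subseteq R$, then $S$ is disjoint from $B$, so the cardinalities cancel in $\varphi^*(S)$ and
\begin{equation}\label{eqn:phiDual}
\varphi^*(S)=r(R)+r\bigl(B(R\sm S)\bigr)-r(R\sm S)-r(E)=\varphi(R)-\varphi(R\sm S).
\end{equation}
Put $U_i:=R\sm A_i$ for $0\leq i\leq m$. When we substitute \eqref{eqn:phiDual} into \eqref{eqn:kappa}, the term $\varphi(R)$ has coefficient $1+(m-1)-m=0$. This leaves
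\begin{equation}\label{eqn:stepOne}
\kappa_{M^*}(F)=I^*(A_1;A_m\mid C)-\varphi(U_0)-\sum_{i=1}^{m-1}\varphi(Y_i)+\sum_{i=1}^m\varphi(U_i).
\end{equation}

Next let $T:=(A_1\cap A_m)\sm C$, so that $|T|=|A_1C|+|A_mC|-|A_1A_mC|-|C|$. Using $r(BS)=r(B)+r(S)-\varphi(S)$, we find
\begin{align*}
I^*(A_1;A_m\mid C)&=|T|+r(BY_0)+r(BY_m)-r(BY)-r(BU_0)\\
&=|T|+r(Y_0)+r(Y_m)-r(Y)-r(U_0)\\
&\qquad-\varphi(Y_0)-\varphi(Y_m)+\varphi(Y)+\varphi(U_0).
\end{align*}
Hence \eqref{eqn:stepOne} becomes
\begin{multline*}
\kappa_{M^*}(F)=\varphi(Y)+\bigl(|T|+r(Y_0)+r(Y_m)-r(Y)-r(U_0)\bigr)\\
+\sum_{i=1}^m\varphi(U_i)-\sum_{i=0}^m\varphi(Y_i).
\end{multline*}
On the other hand, $Y$ is contained in both $Y_0$ and $Y_m$, so by definition
\begin{multline*}
\kappa_M(F^*)=\varphi(Y)+\bigl(r(Y_0)+r(Y_m)-r(Y)-r(Y_0Y_m)\bigr)\\
+\sum_{i=1}^m\varphi(Y_{i-1}Y_i)-\sum_{i=0}^m\varphi(Y_i).
\end{multline*}
Subtracting, we obtain
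$$\kappa_{M^*}(F)-\kappa_M(F^*)=\bigl(|T|+r(Y_0Y_m)-r(U_0)\bigr)+\sum_{i=1}^m\bigl(\varphi(U_i)-\varphi(Y_{i-1}Y_i)\bigr).$$
The first bracket is non-negative because $U_0=Y_0Y_mT$. The others are non-negative because $Y_{i-1}Y_i\subseteq U_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift} and Corollary \ref{cor:infinity}]
Suppose that $M^*\notin\K_n$, so that $M^*$ has a bad family of length $n-2$. By Lemma \ref{lem:separate}, some contraction $M^*/D=(M\sm D)^*$ has a separated bad family $F$ of length $n-2$. By Proposition \ref{prop:dualFamily}, $F^*$ is a bad family of length $n-1$ in $M\sm D$, and hence in $M$. Thus $M\notin\K_{n+1}$, which proves the theorem. If $M\in\K_\infty$, then the theorem gives $M^*\in\K_n$ for every $n$, and the corollary follows.
\end{proof}

\begin{remark}\label{rem:polymatroids}
The same proof applies to polymatroids. Let $r$ be a polymatroid rank function on $E$, let $w$ be an additive set function with $w(\{e\})\geq r(\{e\})$ for all $e\in E$, and define the dual by $r^*(S)=w(S)+r(E\sm S)-r(E)$. The only change is that $w(T)$ replaces $|T|$ in Proposition \ref{prop:dualFamily}.
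\end{remark}

\section{Sparse Paving Matroids}\label{sec:sparse}

We now describe the sparse paving matroids in each Kinser class, and we use this description to prove Theorem \ref{thm:sharp}.

Recall that a matroid of rank $k$ is \textbf{sparse paving} if there is a collection $\cH$ of $k$-element sets, any two of which share at most $k-2$ elements, such that
$$r(S)=\begin{cases}k-1&\text{if }S\in\cH,\\ \min(|S|,k)&\text{otherwise.}\end{cases}$$
The members of $\cH$ are the circuit-hyperplanes. They are the only sets that are both dependent and non-spanning. When $0<k<|E|$, every such collection defines a matroid. Minors and duals of sparse paving matroids are sparse paving. The circuit-hyperplanes of the dual are the complements of the members of $\cH$, and those of the contraction by an independent set $D$ are the sets $H\sm D$ with $D\subseteq H\in\cH$.

\subsection{Closed Chains}\label{subsec:chains}

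Our first lemma holds in any matroid.

\begin{lemma}\label{lem:shortest}
Let $F=(B,C;A_1,\dots,A_m)$ be a bad family of minimum length in $M$. Then for each $1\leq j\leq m$ we have $\varphi(A_j)>0$, and $BA_j$ is not spanning.
\end{lemma}

\begin{proof}
By Remark \ref{rem:basic} we have $m\geq 2$. If $\varphi(A_j)=0$, then
$$\sum_{i=1}^{m-1}\varphi(A_iA_{i+1})\geq\sum_{i=1}^{j-1}\varphi(A_i)+\sum_{i=j}^{m-1}\varphi(A_{i+1})=\sum_{i=1}^m\varphi(A_i),$$
so $F$ is not bad.

Suppose now that $BA_j$ is spanning. Then $\varphi(S)=r(S)+r(B)-r(E)$ for every $S\supseteq A_j$. Let $F'$ be the family obtained by omitting $A_j$. We show that $\kappa_M(F')\leq\kappa_M(F)$, which contradicts the minimality of $m$. If $1<j<m$, then
\begin{align*}
\kappa_M(F)-\kappa_M(F')&=\varphi(A_{j-1}A_j)+\varphi(A_jA_{j+1})-\varphi(A_j)-\varphi(A_{j-1}A_{j+1})\\
&\geq\varphi(A_{j-1}A_j)+\varphi(A_jA_{j+1})-\varphi(A_j)-\varphi(A_{j-1}A_jA_{j+1})\\
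&=I(A_{j-1};A_{j+1}\mid A_j)\geq 0.
\end{align*}
If $j=1$, then
$$\kappa_M(F)-\kappa_M(F')=r(A_2\mid A_1)+I(A_1;A_m\mid C)-I(A_2;A_m\mid C).$$
This is non-negative, since the chain rule gives
$$I(A_2;A_m\mid C)\leq I(A_1A_2;A_m\mid C)\leq I(A_1;A_m\mid C)+r(A_2\mid A_1).$$
The case $j=m$ follows by reversing the family.
\end{proof}

\begin{definition}\label{def:chain}
Let $M$ be a sparse paving matroid of rank $k$ with circuit-hyperplanes $\cH$. A \textbf{chain} of length $m\geq 2$ consists of a $2$-element set $B$, its hub, and $(k-2)$-element sets $A_1,\dots,A_m$ disjoint from $B$, such that
$$BA_i\in\cH\quad\text{for }1\leq i\leq m,\qquad A_iA_{i+1}\in\cH\quad\text{for }1\leq i<m.$$
The chain is \textbf{closed} if there is a set $C$ disjoint from $B$ such that $BC$ is independent and $I(A_1;A_m\mid C)=0$.
\end{definition}

\begin{theorem}\label{thm:chains}
A sparse paving matroid lies in $\K_n$ if and only if it has no closed chain of length at most $n-2$.
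\end{theorem}

\begin{proof}
In a chain, every $\varphi(A_i)$ and every $\varphi(A_iA_{i+1})$ equals $1$. If the chain is closed by $C$, then $\kappa_M(B,C;A_1,\dots,A_m)=-1$. When $m\leq n-2$, repeating a set gives a bad family of length $n-2$.

Conversely, suppose that $M\notin\K_n$, and take a bad family $(B,C;A_1,\dots,A_m)$ of minimum length, so that $2\leq m\leq n-2$. We may assume that $B$ is independent. The set $D\subseteq B$ in Lemma \ref{lem:separate} is then independent, and $M/D$ has a separated bad family of length $m$. By Remark \ref{rem:minors} it has no shorter bad family. A closed chain in $M/D$ becomes a closed chain in $M$ when $D$ is added to $C$ and to every $A_i$. We may therefore replace $M$ by $M/D$ and assume that the family is separated. By Remark \ref{rem:basic} we may also assume that all of its sets are independent, and then $A_i\neq A_{i+1}$ for $1\leq i<m$ by minimality.

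Let $k$ be the rank of $M$. By Lemma \ref{lem:shortest}, each $BA_i$ is dependent and non-spanning. Thus $BA_i\in\cH$, $|A_i|=k-|B|$ and $\varphi(A_i)=1$. It follows that
$$0>\kappa_M(B,C;A_1,\dots,A_m)=-1+\varphi(C)+I(A_1;A_m\mid C)+\sum_{i=1}^{m-1}\bigl(\varphi(A_iA_{i+1})-1\bigr).$$
All the terms after $-1$ are non-negative integers, so they all vanish. In particular $BC$ is independent and $I(A_1;A_m\mid C)=0$.

It remains to show that $|B|=2$ and $A_iA_{i+1}\in\cH$. The hub is nonempty because $\varphi(A_1)=1$. If $B=\{b\}$, then $b$ lies in $\cl(A_1)\cap\cl(A_m)$ but not in $\cl(C)$, which gives $I(A_1;A_m\mid C)\geq 1$. Hence $|B|\geq 2$. Since $BA_i$ and $BA_{i+1}$ are distinct members of $\cH$, their union is spanning and $|A_iA_{i+1}|\geq k-|B|+2$. The equation $\varphi(A_iA_{i+1})=1$ now reads
$$r(A_iA_{i+1})=k-|B|+1.$$
Thus $A_iA_{i+1}$ is dependent and non-spanning, so it belongs to $\cH$. Its rank is then $k-1$, and so $|B|=2$.
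\end{proof}

There are only three ways in which a chain can be closed.

\begin{lemma}\label{lem:ends}
If a chain $A_1,\dots,A_m$ with hub $B$ is closed, then $A_1\neq A_m$, and after possibly reversing the chain one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The set $A_1A_m$ is a basis.
\item There is a $P\in\cH$, disjoint from $B$, with $A_1\subseteq P$ and $|A_m\sm P|=1$.
\item There are $P,Q\in\cH$, disjoint from $B$, with $A_1\subseteq P$ and $A_m\subseteq Q$, such that $B(P\cap Q)$ is a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ close the chain, and put $P:=A_1C$ and $Q:=A_mC$. Since $BC$ is independent we have $|C|\leq k-2$, so $C$ is an independent flat. It contains neither $A_1$ nor $A_m$, because $BA_1$ and $BA_m$ are dependent. The condition $I(A_1;A_m\mid C)=0$ says that
\begin{equation}\label{eqn:modular}
r(P)+r(Q)=r(PQ)+|C|.
\end{equation}
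Submodularity gives $r(P\cap Q)\leq|C|$, so $P\cap Q=C$. In particular $A_1\neq A_m$. The sets $BA_1$ and $BA_m$ then share at most $k-2$ elements, and so $|A_1A_m|\geq k$.

Both $r(P)$ and $r(Q)$ exceed $|C|$, so by \eqref{eqn:modular} both are less than $r(PQ)$. Each of $P$ and $Q$ is therefore independent or a member of $\cH$. If $t\in\{0,1,2\}$ of them belong to $\cH$, then \eqref{eqn:modular} gives
$$|PQ|=|P|+|Q|-|C|=r(PQ)+t.$$
If $t=0$, then $PQ$ is an independent set containing $A_1A_m$, and (a) holds. If $t>0$, then $r(PQ)=k$. For $t=1$ we may assume that $P\in\cH$, and then $|A_m\sm P|=|PQ|-|P|=1$, which is (b). For $t=2$ we obtain $|C|=k-2$, so the independent set $BC$ is a basis and (c) holds.
\end{proof}

\subsection{Matroids of Rank Five}\label{subsec:construction}

The circuit-hyperplanes of $M_n$ are arranged like the edges of a wheel with one spoke missing. This pattern comes from the polymatroid used by Kinser \cite{Kin11} and from the Kinser matroids of \cite{MNW14}. Here consecutive sets on the rim share an element, and the rank stays fixed as $n$ grows.

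Fix $n\geq 5$ and put $L:=n-1\geq 4$. Let $E$ be the disjoint union of $\Z_{2L}$ and a $2$-element set $B$, so that $|E|=2n$. For $i\in\Z_L$ define
$$J_i:=\{2i-1,\,2i,\,2i+1\},\qquad T_i:=J_iJ_{i+1},\qquad S_i:=BJ_i,$$
and let
$$\cG:=\{T_i: i\in\Z_L\}\cup\{S_i: i\in\Z_L,\ i\neq 0\}.$$
Each member of $\cG$ has five elements. Note that $S_0\notin\cG$, and that an even element $2i$ lies in no member of $\cG$ other than $T_{i-1}$, $T_i$ and $S_i$.

\begin{lemma}\label{lem:intersections}
The collection $\cG$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Two distinct members share at most three elements.
\item Two sets $T_i,T_j$, or two sets $S_i,S_j$, share exactly three elements if and only if $j=i\pm1$. We have $T_{i-1}\cap T_i=J_i$.
\item If a $3$-element set lies in three distinct members, then it is $J_i$ for some $i\neq 0$, and the members are $T_{i-1}$, $T_i$ and $S_i$.
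\end{enumerate}
\end{lemma}

\begin{proof}
Distinct sets $J_i,J_j$ share one element if $j=i\pm1$ and none otherwise, which settles the intersections $S_i\cap S_j$. Also $S_i\cap T_j\subseteq J_i$. Since $2L\geq 8$ we have $T_{i-1}\cap T_i=J_i$. If $j\notin\{i-1,i,i+1\}$, then $T_j$ contains none of $2i$, $2i+1$, $2i+2$, so $|T_i\cap T_j|\leq 2$. This proves (i) and (ii).

For (iii), a set meeting $B$ lies in no $T_i$, and three distinct sets $S_i$ have only $B$ in common. The $3$-element set is therefore disjoint from $B$. It then lies in at most one $S_i$, so it lies in two of the $T_i$ and equals some $J_i$ by (ii). The only possible members containing $J_i$ are $T_{i-1}$, $T_i$ and $S_i$, and so $i\neq 0$.
\end{proof}

\begin{definition}\label{def:Mn}
The matroid $M_n$ is the sparse paving matroid of rank $5$ on $E$ whose circuit-hyperplanes are the members of $\cG$.
\end{definition}

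\begin{example}\label{ex:M5}
With $B=\{a,b\}$, the matroid $M_5$ has ground set $\{a,b,0,1,\dots,7\}$, and its seven circuit-hyperplanes are
$$70123,\quad 12345,\quad 34567,\quad 56701,\quad ab123,\quad ab345,\quad ab567.$$
The set $ab701$ is a basis.
\end{example}

\begin{proposition}\label{prop:dualChains}
Every closed chain in $M_n^*$ has length at least $L$.
\end{proposition}

\begin{proof}
Let $A_1,\dots,A_m$ be a closed chain in $M_n^*$ with hub $X$. We first rewrite the conditions on it by taking complements. Put $G_j:=E\sm(XA_j)$. Then $G_j$ is a member of $\cG$ disjoint from $X$, and
\begin{equation}\label{eqn:link}
(G_j\cap G_{j+1})X=E\sm(A_jA_{j+1})\in\cG\qquad\text{for }1\leq j<m.
\end{equation}
Call $P\in\cG$ a \textbf{cap} of $G_j$ if $X\subseteq P\subseteq G_jX$. The caps of $G_j$ are the complements of the circuit-hyperplanes of $M_n^*$ that contain $A_j$ and avoid $X$. By Lemma \ref{lem:ends} we have $G_1\neq G_m$, and up to reversal one of the following holds.
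\begin{enumerate}[label=(\alph*)]
\item We have $|G_1\cap G_m|=3$ and $(G_1\cap G_m)X\notin\cG$.
\item Some cap $P$ of $G_1$ satisfies $|P\sm(G_mX)|=1$.
\item There are caps $P$ of $G_1$ and $Q$ of $G_m$ with $|P\cap Q|=3$ and $PQ\sm X\notin\cG$.
\end{enumerate}

By \eqref{eqn:link}, the set $G_j\cap G_{j+1}$ has three elements and lies in three distinct members of $\cG$. By Lemma \ref{lem:intersections}(iii), for each $j$ there is an $i\neq 0$ such that one of the following three lines holds:
\begin{equation}\label{eqn:cases}
\begin{aligned}
X&=B, &\{G_j,G_{j+1}\}&=\{T_{i-1},T_i\},\\
X&=\{2i+2,\,2i+3\},\qquad &\{G_j,G_{j+1}\}&=\{T_{i-1},S_i\},\\
X&=\{2i-3,\,2i-2\}, &\{G_j,G_{j+1}\}&=\{T_i,S_i\}.
\end{aligned}
\end{equation}

Suppose first that $X\neq B$. Then $X$ determines both the line of \eqref{eqn:cases} and the index $i$. The map $x\mapsto -x$ on $\Z_{2L}$ preserves $\cG$ and exchanges the last two lines, so we may assume that $X=\{2i+2,2i+3\}$. As $G_1\neq G_m$, the two ends are $T_{i-1}$ and $S_i$ in some order.

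Condition (a) fails, because $(T_{i-1}\cap S_i)X=T_i\in\cG$. A cap of either end contains $2i+2$, so it is one of $T_i$, $T_{i+1}$ and $S_{i+1}$. The set $T_{i+1}$ is not a cap of either end, because its element $2i+4$ lies in neither $T_{i-1}X$ nor $S_iX$. The set $S_{i+1}$ is not a cap of $T_{i-1}$, because it contains $B$. Thus the only cap of $T_{i-1}$ is $T_i$, and the only possible caps of $S_i$ are $T_i$ and $S_{i+1}$. Now
$$T_i\sm(S_iX)=T_i\sm(T_{i-1}X)=\emptyset\qquad\text{and}\qquad S_{i+1}\sm(T_{i-1}X)=B,$$
so (b) fails for both orders of the ends. In (c) the two caps would have to be $T_i$ and $S_{i+1}$, but $T_iS_{i+1}\sm X=S_i\in\cG$. All three conditions fail, which is a contradiction.

Hence $X=B$. By \eqref{eqn:cases}, the sequence $G_1,\dots,G_m$ is a walk along the path
$$T_0,\ T_1,\ \dots,\ T_{L-1},$$
in which $T_{L-1}$ and $T_0$ are not adjacent because $i\neq 0$. Every cap contains $B$, so it has the form $S_i$.

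For any $i$ and $j$ we have $S_i\sm(T_jB)=J_i\sm T_j$. If $2i\in T_j$, then this set is empty. Otherwise $2i$ lies in $\Z_{2L}\sm T_j$, which is a cyclic interval with $2L-5\geq 3$ elements. That interval also contains $2i-1$ or $2i+1$, so $|J_i\sm T_j|\geq 2$. Thus (b) fails. By Lemma \ref{lem:intersections}(ii), two caps that share exactly three elements have the form $S_i$ and $S_{i+1}$. Since $S_iS_{i+1}\sm B=T_i\in\cG$, condition (c) fails as well.

We are left with (a). By Lemma \ref{lem:intersections}(ii) the two ends are $T_{i-1}$ and $T_i$ for some $i$, and (a) requires $S_i\notin\cG$. So $i=0$, and the walk joins the two ends of a path with $L$ vertices. It follows that $m\geq L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The sets $J_1,\dots,J_{L-1}$ form a chain in $M_n$ with hub $B$ and length $n-2$. It is closed by $J_0$, since $BJ_0$ is a basis and
$$I(J_1;J_{L-1}\mid J_0)=r(T_0)+r(T_{L-1})-r(T_0T_{L-1})-r(J_0)=4+4-5-3=0.$$
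By Theorem \ref{thm:chains} we have $M_n\notin\K_n$. By Proposition \ref{prop:dualChains}, the dual has no closed chain of length at most $n-2$, so $M_n^*\in\K_n$. Applying Theorem \ref{thm:shift} to these two facts gives $M_n^*\notin\K_{n+1}$ and $M_n\in\K_{n-1}$. Finally, $M_n\in\K_n^*\sm\K_n$ and $M_n^*\in\K_n\sm\K_n^*$.
\end{proof}

\subsection{Excluded Minors}\label{subsec:excluded}

Among sparse paving matroids, the rank in Theorem \ref{thm:sharp} cannot be lowered.

\begin{proposition}\label{prop:rankFour}
A sparse paving matroid of rank at most $4$ that lies in $\K_4$ lies in $\K_\infty$.
\end{proposition}

\begin{proof}
In a chain, two sets of size $k-2$ have a union of size $k$, so there are no chains when $k\leq 3$. Let $k=4$, and suppose that $M\in\K_4$ has a closed chain $A_1,\dots,A_m$ with hub $B$. Any two of the pairs $A_i$ are equal or disjoint, since the sets $BA_i$ belong to $\cH$.

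We claim that for each $j$ either $A_j=A_1$ or $A_1A_j\in\cH$. Let $j$ be the first index for which this fails. Then $A_1A_j$ is a basis. We have $A_{j-1}\neq A_1$ because $A_{j-1}A_j\in\cH$, and hence $A_1A_{j-1}\in\cH$. The sets $B,A_{j-1}$ now form a chain of length $2$ with hub $A_1$. It is closed by $A_j$, since $I(B;A_{j-1}\mid A_j)=3+3-4-2=0$. This contradicts $M\in\K_4$ and proves the claim.

Since $A_m\neq A_1$ by Lemma \ref{lem:ends}, the claim gives $A_1A_m\in\cH$. Then $A_1,A_m$ is a closed chain of length $2$ with hub $B$, which is again a contradiction. So $M$ has no closed chain, and $M\in\K_\infty$ by Theorem \ref{thm:chains}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:excluded}]
For each $n\geq 5$ we have $M_n\notin\K_\infty$, so $M_n$ has a minor $N_n$ that is an excluded minor for $\K_\infty$. The matroid $N_n$ is sparse paving, has rank at most $5$, and lies in $\K_{n-1}\subseteq\K_4$. By Proposition \ref{prop:rankFour} its rank is exactly $5$. A fixed matroid outside $\K_\infty$ lies in only finitely many Kinser classes, so infinitely many of the $N_n$ are pairwise non-isomorphic. By Corollary \ref{cor:infinity} their duals are also excluded minors for $\K_\infty$, and these have corank $5$.
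\end{proof}

\subsection{An Open Question}\label{subsec:question}

A \textbf{common information} for a pair of sets $X,Y$ is an element $z$ of a polymatroid extension with $r(z\mid X)=r(z\mid Y)=0$ and $r(z)=I(X;Y)$. Each instance of \eqref{eqn:kinser} follows from the existence of a common information for a single pair, as do many other linear rank inequalities \cite{DFZ09}. The proof of Proposition \ref{prop:dualFamily} uses the cyclic shape of Kinser's inequality, and we do not know whether Corollary \ref{cor:infinity} extends to this larger collection.

\begin{question}
Suppose that every pair of subsets of a matroid has a common information in some polymatroid extension. Is the same true of its dual?
\end{question}

\end{document}
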